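\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Subclaim}[Theorem]{Subclaim}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1.} }{\par\bigskip}
\newcommand{\eop}[1]{$\bigstar_{\ref{#1}}$}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SOP}[1]{SOP${}_{#1}$}
\newcommand{\NSOP}[1]{NSOP${}_{#1}$}

\title{On $\tri^\ast$-maximality and omitting types}
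\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D\v zamonja, Shelah and Usvyatsov
that, under instances of GCH, every $\tri^\ast$-maximal theory has \SOP2.
It is shown that in an \NSOP2 theory any type can be enlarged so that a
prescribed cut is not isolated over it. The Omitting Types Theorem then
realises the type and leaves the cut unfilled. The only combinatorial step is
an induction on the height of a finite binary tree, and the intermediate
property SOP${}''_2$ is not needed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the implication from maximality in the
interpretability order $\tri^\ast$ to the tree property \SOP2. Our aim is to
show that it follows from a direct omitting types argument. We begin with the
two notions and what is known about them.

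The order is due to Shelah \cite{Sh500}. We use the version of \cite{DjSh692}.
When an interpretation of a theory $T$ in a theory $T^\ast$ has been fixed,
$M^{[T]}$ denotes the model of $T$ which it defines in a model $M$ of $T^\ast$.

\begin{Definition}
(1) For regular $\mu$, we write $T_0\tri^\ast_\mu T_1$ if there are a theory
$T^\ast$ of size $<\mu$ and interpretations of $T_0$ and $T_1$ in it such that
for all $M\models T^\ast$, if $M^{[T_1]}$ is $\mu$-saturated then so is
$M^{[T_0]}$. We write $T_0\tri^\ast T_1$ if this holds for all sufficiently
large regular $\mu$.

\noindent(2) $T$ is {\em $\tri^\ast_\mu$-maximal} if $T_0\tri^\ast_\mu T$
whenever $|T_0|<\mu$. It is {\em $\tri^\ast$-maximal} if $T_0\tri^\ast T$ for
all $T_0$.
\end{Definition}

\begin{Definition}\label{sop2}
(\cite{DjSh692}) $T$ has \SOP2 if there are a formula $\psi(\bar x,\bar y)$
and tuples $\bar e_\eta$ $(\eta\in{}^{\omega>}2)$ in a model of $T$ such that
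the formulae $\psi(\bar x,\bar e_\eta)$ along any branch are jointly
consistent, while any two at incomparable nodes are contradictory. Otherwise
$T$ is \NSOP2.
\end{Definition}

By compactness it is enough to find, for one $\psi$, such trees of every
finite height. So \SOP2 says that certain sentences follow from $T$, and is
absolute.

Shelah showed that \SOP3 implies $\tri^\ast$-maximality (\cite{Sh500}, with
details in \cite{ShUs844}), and Malliaris and Shelah \cite{MiSh1051} showed
that \SOP2 suffices. By work of Mutchnik \cite{Mu} and Chernikov \cite{Ch},
the properties \SOP1, \SOP2 and \SOP3 are now known to coincide for theories.
None of these results is used here. We are concerned with the converse, which
is the main result of \cite{DjSh692} and is proved below as Corollary
\ref{final}.

\begin{Theorem}\label{goal}
(D\v zamonja--Shelah \cite{DjSh692}, Shelah--Usvyatsov \cite{ShUs844})
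If there is a universe of set theory where $T$ is $\tri^\ast$-maximal and
$2^\lambda=\lambda^+$ for all sufficiently large regular $\lambda$,
\underline{then} $T$ has \SOP2.
\end{Theorem}

We also obtain the two sharper forms given in \cite{DjSh692}: the one at a
single regular $\lambda>|T|$ (3.9(2) there), and the ZFC theorem about the
auxiliary relation $\tri^{\ast\ast}_\lambda$ (3.6 there).

The only earlier proof we know of starts from a type of $T$ which cannot be
realised without bounding a given branch of a tree. A family of games is used
to make this dependence uniform, and a tree of elementary embeddings indexed
by ${}^{\lambda>}\lambda$ is built. A partition argument then gives a
configuration called SOP${}''_2$, whose parameters are indexed by finite
chains of nodes. A separate theorem, \cite[3.13]{ShUs844}, converts
SOP${}''_2$ into \SOP2. The games and the chains appear because an attempt to
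omit the branch can fail on account of several terms together, each chosen in
response to the earlier ones.

We avoid this by enlarging the type {\em before} trying to omit anything.
Working with a cut in place of a branch, we show that a single formula which
isolates the cut over the type can be refuted by adding one formula to the
type. The new parameter is found in an ultrapower too small to fill the cut.
When all such formulae have been refuted, the Omitting Types Theorem applies.
There are no games, trees of embeddings or partition arguments, and \SOP2 is
reached directly.

From \cite{DjSh692} we keep the plan of realising types one at a time while
omitting a fixed type of size $\lambda$, and the idea of using
pseudofiniteness to make the omitted type undefinable. The enlargement is
modelled on the usual construction of existentially closed models, and
Observation \ref{basic}(2) is folklore. Subclaim \ref{finite} has a relative
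for \NSOP1 in the application of the rank in \cite[\S2]{ShUs844}. Playing
finitely satisfiable types against an inductively built tree is familiar from
\cite{ChRa} and \cite{Mu}. What we believe to be new is Main Claim \ref{main}
and the reduction of the theorem to it.

The cut is constructed in \S\ref{cuts}. In \S\ref{types} we prove the Main
Claim, which is the only place where \NSOP2 is used. In \S\ref{max} we deduce
the theorem.

\begin{Convention}
Theories are complete and first order. $\LL(T)$ is the set of formulae of $T$
and $|T|\ge\aleph_0$ is its size. Types are consistent but need not be
complete. For formulae over a model $M$, consistency and $\vdash$ are relative
to the elementary diagram of $M$. ``Definable'' allows parameters and the full
language of $M$.
\end{Convention}

\section{On cuts in pseudofinite intervals}\label{cuts}

The theory which will fail to lie below any \NSOP2 theory is
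$T_\omega={\rm Th}(\omega,<)$.

\begin{Convention}\label{setting}
Until the end of the proof of Main Theorem \ref{step} we fix a theory $T$, a
regular $\lambda>|T|$, and a theory $T^\ast$ of size $\le\lambda$ with
interpretations of $T$ and $T_\omega$. No cardinal arithmetic is assumed.

An {\em interval} of $M\models T^\ast$ is a set $[u,v]$ with $u\le v$ in
$M^{[T_\omega]}$. We identify it with its pair of endpoints, so we may
quantify over intervals and read them in elementary extensions of $M$.
\end{Convention}

\begin{Claim}\label{start}
There are $M_\ast\models T^\ast$ of size $\lambda$ and a
$\subseteq$-decreasing sequence $\langle J_i:i<\lambda\rangle$ of its
intervals such that
\begin{description}
\item{(a)} every nonempty definable subset of $J_0$ has a largest element,
\item{(b)} $M_\ast$ omits the type $p(z)=\{z\in J_i:i<\lambda\}$.
\end{description}
\end{Claim}

\begin{Proof}[Proof of the Claim]
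Clause (a) is a first order scheme in the endpoints of $J_0$, and it is true
of every finite interval. By compactness, some $N_0\models T^\ast$ of size
$\lambda$ has an infinite interval $J_0$ satisfying it.

We continue to an elementary chain $\langle N_i:i<\lambda\rangle$ of models of
size $\lambda$. For $i>0$ we require $N_i$ to have an infinite interval
$J_i\subseteq\bigcap_{j<i}J_j$ containing no element of $\bigcup_{j<i}N_j$.
This is possible by compactness, since an infinite interval with finitely many
points removed still includes arbitrarily long finite intervals. Let
$M_\ast=\bigcup_{i<\lambda}N_i$. \eop{start}
\end{Proof}

Fix $M_\ast$, the intervals $J_i$ and the type $p$ as in the Claim.

\begin{Definition}
(1) $M$ is {\em good} if $M_\ast\prec M$, $\|M\|=\lambda$ and $M$ omits $p$.

\noindent(2) An interval of a good model is {\em stray} if it is disjoint from
some $J_i$.
\end{Definition}

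\begin{Observation}\label{basic}
(1) The union of an elementary chain of at most $\lambda$ good models is good.

\noindent(2) If $M$ is good and $\UU$ is an ultrafilter on a set $D$ of size
$<\lambda$, \underline{then} $M^D/\UU$ omits $p$.

\noindent(3) If $M$ is good and $X$ is a definable family of intervals of $M$
with $J_j\in X$ for all $j<\lambda$, \underline{then} every $J_i$ includes a
stray member of $X$.
\end{Observation}

\noindent[Why? (1) is clear.

(2) Let $g:D\to M$. Each value of $g$ lies outside some $J_i$. As
$|D|<\lambda$ and $\lambda$ is regular, one $i$ serves for all the values, and
then $g/\UU\notin J_i$.

(3) By elementarity, \ref{start}(a) holds in $M$. So among the members of $X$
included in $J_i$ there is one, $[u,v]$, whose left endpoint is largest. As $M$
omits $p$, there is $j\ge i$ with $u\notin J_j$. The left endpoint of $J_j$ is
at most $u$, by the choice of $u$. Hence all of $J_j$ lies below $u$, and
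$[u,v]$ is stray.]

\section{On types in \NSOP2 theories}\label{types}

A {\em $T$-formula over $M$} is a formula of $\LL(T)$ with parameters in
$M^{[T]}$. We read it in $M$ through the interpretation, with its variables
restricted to $M^{[T]}$.

\begin{Definition}
(1) $(M,q)$ is a {\em good pair} if $M$ is good and $q=q(x)$ is a nonempty
consistent set of $T$-formulae over $M$, closed under conjunction. A good pair
$(M',q')$ {\em extends} it if $M\prec M'$ and $q\subseteq q'$.

\noindent(2) Let $\vartheta(x,z)$ be a formula of $\LL(T^\ast)$ with
parameters in $M$. The pair $(M,q)$ {\em refutes} $\vartheta$ if
$q(x)\cup\{\vartheta(x,z)\}$ is inconsistent.
\end{Definition}

\begin{MainClaim}\label{main}
Suppose that $T$ is \NSOP2, that $(M,q)$ is a good pair, and that
$\vartheta(x,z)$ is a formula of $\LL(T^\ast)$ with parameters in $M$ such that
\[
q(x)\cup\{\vartheta(x,z)\}\vdash p(z).
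\]
\underline{Then} some good pair extending $(M,q)$ refutes $\vartheta$.
\end{MainClaim}

\begin{Proof}[Proof of the Main Claim]
{\bf Stage A}. Say that a $T$-formula $\sigma(x)$ over $M$ {\em forces} an
interval $J$ if
\[
M\models(\forall x,z)\,[\sigma(x)\wedge\vartheta(x,z)\implies z\in J].
\]
By compactness each $J_i$ is forced by a member of $q$. As $\lambda>|T|$ is
regular, there is a single $\varphi(x,\bar y)\in\LL(T)$ such that unboundedly
many $J_i$ are forced by instances of $\varphi$ belonging to $q$. Since the
$J_i$ decrease, all of them are. Let
\[
S=\{\bar b\subseteq M^{[T]}:\ \varphi(x,\bar b)\mbox{ forces some stray
interval of }M\}.
\]
Adding to $q$ any $\varphi(x,\bar b)$ with $\bar b\in S$ would refute
$\vartheta$, but might destroy consistency. We shall show that a limit of such
formulae can be added consistently.

\medskip
{\bf Stage B}. Here we use \NSOP2.

\begin{Subclaim}\label{finite}
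For every $\varrho(x,\bar w)\in\LL(T)$ there is a finite
$D_\varrho\subseteq S$ such that each instance of $\varrho$ in $q$ is
consistent with $\varphi(x,\bar b)$ for some $\bar b\in D_\varrho$.
\end{Subclaim}

\begin{Proof}[Proof of the Subclaim]
Suppose that this fails for $\varrho$. That is,
\begin{description}
\item{$(\ast)$} for every finite $D\subseteq S$, some $\varrho(x,\bar c)\in q$
contradicts each $\varphi(x,\bar b)$ with $\bar b\in D$.
\end{description}
We show that $\varphi(x,\bar y)\wedge\varrho(x,\bar w)$ witnesses \SOP2.

Let $n<\omega$, $\pi\in q$, a finite $D\subseteq S$ and an interval $J$ be
given. An {\em $(n,\pi,D,J)$-tree} is a family of $T$-formulae over $M$ of the
form
\[
\psi_\eta(x)=\varphi(x,\bar b_\eta)\wedge\varrho(x,\bar c_\eta)
\qquad(\eta\in{}^{n>}2)
\]
such that
\begin{description}
\item{(i)} $\{\pi\}\cup\{\psi_\eta:\eta\in C\}$ is consistent for every chain
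$C\subseteq{}^{n>}2$,
\item{(ii)} $\psi_\eta$ contradicts $\psi_\nu$ whenever $\eta$ and $\nu$ are
incomparable,
\item{(iii)} each $\psi_\eta$ contradicts each $\varphi(x,\bar b)$ with
$\bar b\in D$,
\item{(iv)} each $\varphi(x,\bar b_\eta)$ forces $J$.
\end{description}
These are finitely many first order conditions on finitely many tuples. So for
fixed $n,\pi,D$, the intervals $J$ for which such a tree exists form a
definable family.

We prove by induction on $n$ that an $(n,\pi,D,J_i)$-tree exists for all
$\pi\in q$, all finite $D\subseteq S$ and all $i<\lambda$.

\underline{$n=0$}. Take the empty family.

\underline{$n+1$}. Given $\pi,D,i$, we choose the root and then the two halves
above it.

{\em The root.} Take $\varphi(x,\bar b_{\langle\rangle})\in q$ forcing $J_i$,
and take $\varrho(x,\bar c_{\langle\rangle})\in q$ as in $(\ast)$ for $D$. Let
$\pi'=\pi\wedge\psi_{\langle\rangle}$, so $\pi'\in q$.

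{\em The left half.} By the induction hypothesis there is an
$(n,\pi',D,J_j)$-tree for every $j<\lambda$. By Observation \ref{basic}(3)
there is therefore an $(n,\pi',D,J)$-tree for some stray $J\subseteq J_i$.
Place it on the nodes beginning with $0$. Since $J$ is stray, its tuples
$\bar b_\eta$ belong to $S$ by (iv). Adding them to $D$ gives a finite
$D'\subseteq S$.

{\em The right half.} By the induction hypothesis there is an
$(n,\pi',D',J_i)$-tree. Place it on the nodes beginning with $1$.

The resulting family satisfies (i), because a chain meets at most one half and
$\pi'$ includes the formula at the root. Clause (ii) holds within each half,
and it holds between the halves by (iii) for the right half and the choice of
$D'$. Clauses (iii) and (iv), for $D$ and $J_i$, hold by the choice of the root
and because $D\subseteq D'$ and $J\subseteq J_i$. This completes the induction.

By (i) and (ii) we have trees as in Definition \ref{sop2} of every finite
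height in $M^{[T]}$. So $T$ has \SOP2, a contradiction. \eop{finite}
\end{Proof}

{\bf Stage C}. Let $D=\bigcup_\varrho D_\varrho$, so that
$|D|\le|T|<\lambda$. For $\pi\in q$ let
\[
A_\pi=\{\bar b\in D:\ M\models(\exists x)\,[\pi(x)\wedge\varphi(x,\bar b)]\}.
\]
These sets are nonempty by the Subclaim, and
$A_{\pi\wedge\pi'}\subseteq A_\pi\cap A_{\pi'}$. So some ultrafilter $\UU$ on
$D$ contains them all. Let $\bar b^\ast$ be the tuple of $M^D/\UU$ represented
by the identity function on $D$. Choose $M'$ of size $\lambda$ containing
$\bar b^\ast$, with $M\prec M'\prec M^D/\UU$, and let $q'$ be the closure of
$q\cup\{\varphi(x,\bar b^\ast)\}$ under conjunction. Then $M'$ is good by
Observation \ref{basic}(2), and $q'$ is consistent by \L o\'s's theorem. So
$(M',q')$ is a good pair extending $(M,q)$.

As $D\subseteq S$, $|D|<\lambda$ and $\lambda$ is regular, there is one
$i<\lambda$ such that
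\[
\varphi(x,\bar b)\wedge\vartheta(x,z)\vdash z\notin J_i
\]
for all $\bar b\in D$. By \L o\'s's theorem the same is true of $\bar b^\ast$.
But $q(x)\cup\{\vartheta(x,z)\}\vdash z\in J_i$, so $(M',q')$ refutes
$\vartheta$. \eop{main}
\end{Proof}

\section{Back to $\tri^\ast$-maximality}\label{max}

We need the Omitting Types Theorem for languages of size $\lambda$.

\begin{Fact}\label{ott}
(\cite[2.2.19]{ChKe}) In a language of size $\lambda$, let $\Gamma$ be a
consistent set of sentences and $r(z)$ a set of formulae. Suppose that there
is no set $\Theta(z)$ of fewer than $\lambda$ formulae such that
$\Gamma\cup\Theta(z)$ is consistent and implies $r(z)$. \underline{Then}
$\Gamma$ has a model of size $\le\lambda$ omitting $r$.
\end{Fact}

\noindent[Why? Perform the Henkin construction with $\lambda$ new constants in
$\lambda$ steps, adding finitely many sentences at each step and reserving one
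step for each new constant $d$. At that step take the finite conjunctions of
the sentences added so far, replace $d$ by $z$, and existentially quantify out
the other new constants. The resulting $\Theta(z)$ has size $<\lambda$ and is
consistent with $\Gamma$. So for some $\sigma\in r$ we may consistently add
$\neg\sigma(d)$.]

\begin{MainTheorem}\label{step}
Suppose that $T$ is \NSOP2 and $M$ is good. \underline{Then} every type $q(x)$
over $M^{[T]}$ in the language of $T$ is realised in some good $N\succ M$.
\end{MainTheorem}

\begin{Proof}
Adding $x=x$ to $q$ and closing under conjunction, we may assume that $(M,q)$
is a good pair.

{\bf Stage A}. We find a good pair $(M',q')$ extending $(M,q)$ such that
\begin{description}
\item{$(\oplus)$} if a formula $\vartheta(x,z)$ over $M'$ is refuted by some
good pair extending $(M',q')$, then it is refuted by $(M',q')$.
\end{description}
List the formulae of $\LL(T^\ast)$ over $M$ in the variables $x,z$ as
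$\langle\vartheta_\alpha:\alpha<\lambda\rangle$. Build an increasing chain of
good pairs starting from $(M,q)$. At step $\alpha$ pass to an extension
refuting $\vartheta_\alpha$ if there is one, and otherwise do nothing. At
limits and at the end take unions, which are good pairs by Observation
\ref{basic}(1). Repeat this procedure $\omega$ times, each time listing the
formulae over the model just obtained, and let $(M',q')$ be the union.

Any $\vartheta$ over $M'$ was considered at some step. A pair extending
$(M',q')$ also extends the pair we had at that step. So if such a pair refutes
$\vartheta$, then $\vartheta$ was refuted at that step, and it remains refuted.
This proves $(\oplus)$.

{\bf Stage B}. Let $c$ be a new constant and let $\Gamma$ consist of $q'(c)$
and the elementary diagram of $M'$. We check the hypothesis of Fact \ref{ott}
for $\Gamma$ and $p$. Suppose that $|\Theta|<\lambda$ and that
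$\Gamma\cup\Theta(c,z)$ is consistent and implies $p(z)$. Each formula
$z\in J_i$ follows from $\Gamma$ and a finite conjunction of members of
$\Theta$. There are fewer than $\lambda$ such conjunctions, so one of them,
$\vartheta(c,z)$, serves for unboundedly many $i$, and hence for all $i$. Thus
$q'(x)\cup\{\vartheta(x,z)\}$ is consistent and implies $p(z)$. By Main Claim
\ref{main} and $(\oplus)$ it is inconsistent, a contradiction.

So $\Gamma$ has a model of size $\le\lambda$ omitting $p$. This gives a good
$N\succ M'$ in which $c$ realises $q$. \eop{step}
\end{Proof}

Theorem \ref{goal} now follows by iteration, as in \cite{DjSh692}.

\begin{Corollary}\label{final}
(1) If in some universe of set theory $\lambda>|T|$ is regular,
$2^\lambda=\lambda^+$ and $T$ is $\tri^\ast_{\lambda^+}$-maximal,
\underline{then} $T$ has \SOP2.

\noindent(2) If in some universe of set theory $T$ is $\tri^\ast$-maximal and
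$2^\lambda=\lambda^+$ for arbitrarily large regular $\lambda$,
\underline{then} $T$ has \SOP2.
\end{Corollary}

\begin{Proof}
As \SOP2 is absolute, we may work in the universe in question.

(1) Let $T^\ast$ witness $T_\omega\tri^\ast_{\lambda^+}T$. Then
$|T^\ast|\le\lambda$, so Convention \ref{setting} applies. Suppose that $T$ is
\NSOP2. For a good $M$ there are at most $2^\lambda=\lambda^+$ types $q(x)$
over $M^{[T]}$. By Main Theorem \ref{step}, Observation \ref{basic}(1) and the
usual bookkeeping, there is an elementary chain
$\langle M_\alpha:\alpha<\lambda^+\rangle$ of good models such that every type
$q(x)$ over any $M_\alpha^{[T]}$ is realised at a later stage. Let $N$ be its
union. Then $N^{[T]}$ is $\lambda^+$-saturated. But $N^{[T_\omega]}$ omits $p$,
which is a type with $\lambda$ parameters. This contradicts the choice of
$T^\ast$.

(2) Choose a regular $\lambda>|T|$ with $2^\lambda=\lambda^+$, large enough
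that $T_\omega\tri^\ast_{\lambda^+}T$. This is all that the proof of (1) used.
\eop{final}
\end{Proof}

\begin{Remark}
If $|T^\ast|<\lambda$, the model $N$ above can also be made
$\lambda$-saturated in the full language. Indeed, a type of size $<\lambda$
over a good model is realised in an ultrapower indexed by its finite subsets,
hence in a good extension by Observation \ref{basic}(2). So these types can be
included in the bookkeeping. The proof therefore also covers the variant of
$\tri^\ast$ in \cite{MiSh1124} which tests only $\aleph_1$-saturated models of
$T^\ast$.
\end{Remark}

It remains to recover the ZFC form of the theorem.

\begin{Definition}\label{twostar}
(\cite[3.1]{DjSh692}) For regular $\lambda>|T_1|+|T_2|$, we write
$T_1\tri^{\ast\ast}_\lambda T_2$ if some theory $T'$ of size $<\lambda$ with
Skolem functions interprets $T_1$ and $T_2$ and has the following property.
For every theory $T''\supseteq T'$ of size $<\lambda$ there are
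$M\models T''$ of size $\lambda$ and a type $r$ over $M^{[T_2]}$, omitted in
$M$, such that whenever $N\succ M$ has size $\lambda$ and omits $r$, each type
$q(x)$ over $N^{[T_1]}$ is realised in some $N'\succ N$ of size $\lambda$ which
omits $r$.

A theory $T$ is {\em $\tri^{\ast\ast}_\lambda$-maximal} if
$T\tri^{\ast\ast}_\lambda T_2$ holds for no $T_2$.
\end{Definition}

\begin{Corollary}\label{zfc}
If $\lambda>|T|$ is regular and $T$ is $\tri^{\ast\ast}_\lambda$-maximal,
\underline{then} $T$ has \SOP2.
\end{Corollary}

\begin{Proof}
Suppose that $T$ is \NSOP2. Let $T'$ be the theory of a Skolemisation of the
disjoint union of $(\omega,<)$ and a model of $T$, with predicates for the two
parts. Any $T''\supseteq T'$ of size $<\lambda$ can serve as $T^\ast$ in
Convention \ref{setting}. By Main Theorem \ref{step}, the model $M_\ast$ and
the type $p$ are then as required in Definition \ref{twostar}. Hence
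$T\tri^{\ast\ast}_\lambda T_\omega$. \eop{zfc}
\end{Proof}

In \cite[3.6]{DjSh692} the conclusion is stated as SOP${}''_2$. That property
follows from the \SOP2 tree found above by stretching it to
${}^{\lambda>}\lambda$ by compactness and giving each finite chain of nodes the
parameter of its last node. This is the easy direction of
\cite[3.13]{ShUs844}.

Cardinal arithmetic was used only to list the types in Corollary \ref{final}.
Without it the iteration may have to pass through models of size greater than
$\lambda$, where Fact \ref{ott} no longer helps to omit $p$. So the present
argument does not settle the following problem from \cite{MiSh1124}.

\begin{Question}
Does ZFC prove that every $\tri^\ast$-maximal theory has \SOP2?
\end{Question}

\end{document}
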